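\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^d}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Multifractality and changes of space]{On multifractality and changes of space\\ for continuous fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a H\"older continuous function on the torus $\T$, $d\ge2$. We prove that if the oscillations of $Z$ obey a one-sided summability condition with exponent $H<1$, then $Z=g\circ f$, where $f$ is a homeomorphism and $g$ is monofractal with exponent $H$. In contrast with the case of one variable, no homogeneity is needed and the exponent is not unique. In fact the pointwise H\"older exponent of $g$ can be prescribed at every point, and the possible exponents with values in $[0,H]$ are exactly the lower limits of continuous functions. Without the local condition, the prescription can still be achieved almost everywhere. Self-similar fields show that the bound $H$ is sharp, and a field with dense chirps shows that some local condition is necessary.
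\end{abstract}

\maketitle

\section{Introduction and motivations}

A standard way to obtain a signal whose regularity varies from point to point is to take a function $g$ with the same regularity everywhere and to run it in a distorted time $f$. Mandelbrot \cite{Man} promoted this model in finance. It raises a converse question: which multifractal functions can be written as $g\circ f$? Seuret \cite{Seu} obtained such a decomposition for continuous functions on $[0,1]$ whose oscillations are homogeneous in a quantitative sense. Decompositions are also known for complex multiplicative cascades \cite{BJM} and for self-affine functions \cite{All}. In all these works there is one variable, and $f$ is the distribution function of a measure built from the oscillations.

Turbulent velocities and images depend on several variables, and there a measure does not provide a change of variable. In this article we prove a decomposition theorem in every dimension $d\ge2$. We obtain it by answering a wider question: which local behaviors can be given to a fixed function by deforming space?

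\smallskip

Throughout, $d\ge2$ and $\T=\R^d/\Z^d$. Distances in $\R^d$ and $\T$ come from the supremum norm, so that the closed balls $B(x,r)$ are cubes. A \emph{field} is a continuous map from $\T$ to a Euclidean space, and a \emph{change of space} is a homeomorphism of $\T$. The oscillation of a field $Z$ on a set $E$ is $\om_E(Z)=\sup_{x,x'\in E}|Z(x)-Z(x')|$.

\begin{definition}
The pointwise exponent of $Z$ at $x$ is
\[
h_Z(x)=\liminf_{r\to0}\frac{\log\om_{B(x,r)}(Z)}{\log r}.
\]
The singularity spectrum of $Z$ is the map $s\mapsto\dim_H\{x:h_Z(x)=s\}$. The field is \emph{monofractal with exponent $H$} if $h_Z(x)=H$ for every $x$.
\end{definition}

When $h_Z(x)<1$, it is the usual pointwise H\"older exponent. We write $C^{H-}$ for the intersection of the global H\"older classes $C^\beta$, $\beta<H$.

The relevant global exponent is the $d$-dimensional version of the one in \cite{Seu}. Let $\D_j$ be the family of closed dyadic cubes of side $2^{-j}$ in $\T$.

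\begin{definition}
Let $Z$ be non-constant. For $j$ large, define $H_j(Z)$ by
\[
\sum_{Q\in\D_j}\om_Q(Z)^{d/H_j(Z)}=1 .
\]
The \emph{intrinsic exponent} of $Z$ is $H(Z)=\liminf_j H_j(Z)$.
\end{definition}

If $Z\in C^\alpha$ then $H(Z)\ge\alpha$, and for multifractal fields $H(Z)$ is typically larger than the best such $\alpha$. To make $Z$ monofractal with exponent $H(Z)$, one must therefore stretch space where $Z$ is rough and compress it where $Z$ is smooth. The theorem of Oxtoby and Ulam \cite{OU} allows one to prescribe the volumes of the deformed cubes, but it says nothing about their shapes. Even a continuous positive density need not be the Jacobian of a bi-Lipschitz map \cite{BK,McM}.

Our local hypothesis says that small scales never carry much more oscillation than the scale at which one is looking. We denote by $3Q$ the union of a dyadic cube $Q$ and of its neighbors.

\begin{definition}[Condition $\mathbf C(H)$]
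Let $0<H<1$. A field $Z$ satisfies $\mathbf C(H)$ if there are numbers $\Gamma_j\ge1$, with $\log\Gamma_j=o(j)$, such that for all $0\le J\le j$ and $Q\in\D_J$,
\begin{equation}\label{C}
\sum_{Q'\in\D_j,\ Q'\subset3Q}\om_{Q'}(Z)^{d/H}\le\Gamma_j\,\om_Q(Z)^{d/H}.
\end{equation}
\end{definition}

For a H\"older field, $\mathbf C(H)$ implies $H\le H(Z)$, and equality holds in the examples of Section \ref{self}. The conditions of \cite{Seu} control sums of this kind from both sides. Here there is only an upper bound, so the field may have different behaviors in different regions.

\begin{theorem}\label{main}
Let $d\ge2$ and $0<H<1$. Let $Z$ be a non-constant H\"older continuous field satisfying $\mathbf C(H)$. For a function $h:\T\to[0,H]$, the following are equivalent:
\begin{enumerate}
\item $h$ is the lower limit of a sequence of continuous functions;
\item $Z=g\circ f$, where $f$ is a change of space and $h_g(x)=h(x)$ for every $x\in\T$.
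\end{enumerate}
In particular, for every $H'\in(0,H]$ one has $Z=g\circ f$ with $g$ monofractal of exponent $H'$, and one can take $g\in C^{H'-}$. In all cases $f$ can be chosen uniformly as close to the identity as desired.
\end{theorem}

Lower limits of continuous functions are known to be the H\"older exponents of continuous functions \cite{Jaf95,DLM,And}. In those works the function is constructed to fit the exponent, whereas here it is given in advance. Thus, if $Z'$ is \emph{any} field with $h_{Z'}\le H$, then some deformation of $Z$ has the same exponent as $Z'$ at every point, and hence the same spectrum.

\begin{remark}
Nothing of the kind holds on the line. There, two monofractal functions with different exponents are never related by a time change \cite[Lemma 2.4]{Seu}, and a function made of two such pieces has no monofractal decomposition.
\end{remark}

If one gives up a null set, the local hypothesis can be dropped.

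\begin{theorem}\label{ae}
Let $d\ge2$, and let $Z$ be a H\"older continuous field which is not constant on any ball. Let $0<H<1$ with $H\le H(Z)$, and let $h:\T\to[0,H]$ be a lower limit of continuous functions. Then $Z=g\circ f$, where $f$ is a change of space, $h_g\ge h$ everywhere, and $h_g=h$ Lebesgue almost everywhere. If $h\equiv H$, one can take $g\in C^{H-}$.
\end{theorem}

Both statements have limits that cannot be removed. Theorem \ref{thself} gives multifractal self-similar fields for which the possible monofractal exponents are exactly the numbers in $(0,H(Z)]$. Proposition \ref{chirp} gives a field to which Theorem \ref{ae} applies, but which no change of space makes monofractal.

\smallskip

The proof has two parts. We first deform $Z$ into a field of class $C^{H-}$, while keeping a precise description of the deformation on small pieces, which we call tiles. We then fold each tile, so as to bring a prescribed amount of oscillation close to each of its points. Only the folding needs $d\ge2$. Several ingredients are borrowed. The idea of giving each cube a mass equal to a power of its oscillation comes from \cite{Seu}. Nested packings of cubes were used by Badger and Schul \cite{BS} to map subsets of a cube onto given sets by Lipschitz maps. Pushing onto the skeleton of a well-placed grid goes back to Federer and Fleming \cite{FF}, and we place the grid by the method of conditional expectations \cite{AS}.

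Section \ref{prel} contains three elementary constructions. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{around} contains the proof of Theorem \ref{ae}, the counterexample, and the questions we leave open. Section \ref{self} is devoted to examples.

\section{Preliminary results}\label{prel}

For a change of space $\psi$ we set
\[
\dis\psi=\sup_x|\psi(x)-x|,\qquad \Lip\psi(x)=\limsup_{x'\to x}\frac{|\psi(x')-\psi(x)|}{|x'-x|}.
\]
Note that $\dis\psi^{-1}=\dis\psi$. A bijection is $L$-bi-Lipschitz if it and its inverse are $L$-Lipschitz. A homothety is a map $u\mapsto\la u+v$ with $\la>0$. A box is a product of compact intervals, and the \emph{natural map} between two boxes is affine and increasing in each coordinate. The cube with the same center as $F$ and $t$ times its side is denoted by $tF$. Until the end of Section \ref{step}, constants $C$ depend only on $d$, and constants $C_K$ only on $d$ and $K$. Their values may change from line to line.

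\subsection{Rearranging cubes}

\begin{lemma}\label{pack}
Let $1\le k\le d$ and $K\ge2$. Divide $[0,1]^k$ into $K^k$ cubes $F$ of side $1/K$, and let $t_F\ge1/K$ satisfy $\sum_F t_F^k\le2$. There are diffeomorphisms $\vartheta_s$ of $[0,1]^k$, $0\le s\le1$, such that:
\begin{enumerate}
\item $\vartheta_0$ is the identity, and every $\vartheta_s$ is the identity within distance $1/(8K)$ of the boundary;
\item the maps $(s,u)\mapsto\vartheta_s^{\pm1}(u)$ are $C_K$-Lipschitz;
\item for every $F$, the map $\vartheta_1$ sends a cube $B_F$, with side in $[t_F/16,1/2]$, onto $\frac12F$ by a homothety.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_F$ be the power of two in $[t_F/16,t_F/8)$. Cubes of sides $2s_F$ have total volume at most $2\cdot4^{-k}\le2^{-k}$, so they can be placed with disjoint interiors in $[1/4,3/4]^k$. If $k=1$, we place them in the order of the intervals $F$. If $k\ge2$, we place them as dyadic subcubes of this cube, the largest first. Let $B_F$ be the concentric cubes of sides $s_F$.

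Each of the families $(B_F)$ and $(\frac12F)$ consists of disjoint closed cubes in the open cube $U=(\frac1{8K},1-\frac1{8K})^k$. One passes from the first to the second by a smooth motion through disjoint cubes of $U$ with sides parallel to the axes: shrink the cubes, move their centers, and expand them. The centers can be moved without collision, because configurations of distinct points in $U$ form a connected set when $k\ge2$, and because the two orders agree when $k=1$. Extend the velocity of this motion to a smooth time-dependent vector field with compact support in $U$, and let $\vartheta_s$ be its flow. Only finitely many families $(s_F)$ can occur for given $K$, which gives (2).
\end{proof}

\subsection{Placing the grid}

\begin{lemma}\label{shift}
Let $\ell=2^{-j}\le1/8$, and let $u\ge0$ be a bounded Borel function on $\T$. For each $Q\in\D_j$, let $m_Q$ be a finite measure on $Q$. There is a $2$-bi-Lipschitz change of space $\sigma$ with $\dis\sigma\le\ell$ such that
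\[
\int u\circ\sigma\,dm_Q\le C\,m_Q(Q)\,\ell^{-d}\int_{3Q}u(y)\,dy\qquad\text{for every }Q\in\D_j .
\]
\end{lemma}

\begin{proof}
To the vertices $v$ of the grid, attach independent vectors $t_v$, uniformly distributed in $[-\frac{\ell}{4d},\frac{\ell}{4d}]^d$. Put $\sigma(x)=x+\sum_v\eta_v(x)t_v$, where $(\eta_v)$ is the partition of unity that is multilinear on each cube. The map $\sigma-\mathrm{Id}$ is $\frac12$-Lipschitz, so $\sigma$ is a $2$-bi-Lipschitz change of space. For each $x$ there is a vertex with $\eta_v(x)\ge2^{-d}$. Hence the law of $\sigma(x)$ has density at most $C\ell^{-d}$, and it is supported in $B(x,\ell)$. The variables $X_Q=\int u\circ\sigma\,dm_Q$ therefore satisfy the required bounds in expectation.

Now fix the vectors $t_v$ one at a time. Fixing $t_v$ changes the conditional expectation of $X_Q$ only for the $2^d$ cubes containing $v$. By Markov's inequality, there is a value of $t_v$ for which none of these is multiplied by more than $2^{d+1}$. Each cube is affected $2^d$ times, so in the end $X_Q\le C\,\mathbb E X_Q$ for all $Q$.
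\end{proof}

\subsection{Folding a cube}

The next map sends every cell of a fine grid close to two given points. Its Lipschitz constant grows only linearly with the fineness of the grid.

\begin{lemma}\label{fold}
Let $d\ge2$, let $n_1,\dots,n_d$ be positive integers, $0<\eta\le1/20$, and $y^0,y^1\in[0,1]^d$. There is a bi-Lipschitz homeomorphism $\chi$ of $[0,1]^d$, equal to the identity on the boundary, such that
\begin{equation}\label{foldlip}
|\chi(u)-\chi(u')|\le C\eta^{-d}\max_m n_m|u_m-u'_m| ,
\end{equation}
and every cell of the grid $\prod_m n_m^{-1}\Z$ in $[0,1]^d$ contains points $u^0,u^1$ with $|\chi(u^e)-y^e|\le11\eta$ for $e=0,1$.
\end{lemma}

\begin{proof}
After moving $y^0$ and $y^1$ by at most $10\eta$, we may assume that all their coordinates lie in $[2\eta,1-2\eta]$ and that $|y^0_1-y^1_1|\ge4\eta$. Put $J^e_m=[y^e_m-\eta,y^e_m+\eta]$. We use the following functions with values in $[0,1]$.
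\begin{itemize}
\item $\kappa^e_m$ is the increasing homeomorphism of $[0,1]$ that sends $[\frac1{4n_m},1-\frac1{4n_m}]$ affinely onto $J^e_m$ and is affine on the two remaining intervals. It is $4n_m$-Lipschitz.
\item $\beta^e_m(t)=\max(0,1-\eta^{-1}\dist(t,J^e_m))$.
\item $\gamma^e(t)=\max(0,1-4\dist(t,\frac{1+2e}4+\Z))$.
\end{itemize}
Define the coordinates $\chi_1,\dots,\chi_d$ of $\chi(u)$ successively by
\[
s^e_i=\prod_{m<i}\beta^e_m(\chi_m)\prod_{m>i}\gamma^e(n_mu_m),\qquad
\chi_i=u_i+\sum_{e=0,1}s^e_i\,\big(\kappa^e_i(u_i)-u_i\big).
\]
We have $s^0_is^1_i=0$. For $i=1$ this follows from $\gamma^0\gamma^1=0$, since $d\ge2$, and for $i\ge2$ it follows from $\beta^0_1\beta^1_1=0$. Thus $\chi$ is a composition of $d$ maps. The $i$-th one changes only the $i$-th coordinate, by a convex combination of increasing bi-Lipschitz homeomorphisms whose coefficients are Lipschitz functions of the other coordinates. Each of these maps is a bi-Lipschitz homeomorphism of the cube. It fixes the boundary, because $\beta^e_m$ and $\gamma^e(n_m\,\cdot)$ vanish at $0$ and $1$.

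If $\delta=\max_m n_m|u_m-u'_m|$, then
\[
|\chi_i(u)-\chi_i(u')|\le C\delta+C\eta^{-1}\max_{m<i}|\chi_m(u)-\chi_m(u')| ,
\]
and \eqref{foldlip} follows by induction. Finally, let $u^e$ be the point of a given cell such that $n_mu^e_m\in\frac{1+2e}4+\Z$ for all $m$. By induction on $i$, at this point $s^e_i=1$ and $\chi_i=\kappa^e_i(u^e_i)\in J^e_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{One step of the construction}\label{step}

We first redistribute a measure across a finite range of scales. Set $A=2^{11}$.

\begin{proposition}\label{block}
For every $\ep>0$ there is a number $N(\ep)$ with the following property. Let $N\ge N(\ep)$ and $1/\ell\ge8$ be powers of two. Let $\nu$ be a finite measure with full support in $\T$, and put $\Delta(x,r)=\nu(B(x,r))^{1/d}/r$. There are changes of space $\psi$ and $\sigma$, with $\sigma$ $2$-bi-Lipschitz, such that:
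\begin{enumerate}
\item[(i)] $\dis\psi\le2\ell$, $\psi$ is $N^\ep$-Lipschitz, and $\psi^{-1}$ is $(N/2)$-Lipschitz.
\item[(ii)] For all $x\in\T$ and $\ell/N\le r\le A\ell/2$,
\[
\Lip\psi(x)\,\Delta(\psi(x),r)\le N^\ep\Delta(x,A\ell).
\]
\item[(iii)] For every dyadic cube $q$ of side $64\ell/N$, there is an $N^\ep$-bi-Lipschitz map $\Theta$ from a box $R$ onto $\psi^{-1}(\sigma(q))$ such that $\sigma^{-1}\circ\psi\circ\Theta$ is the natural map from $R$ to $q$. For every $y\in\sigma(q)$, the sides of $R$ are at least
\[
N^{-\ep}\ell\,\big(\nu(B(y,\ell/N))/\nu(\T)\big)^{1/d}.
\]
\end{enumerate}
\end{proposition}

The idea is as follows. We pass through $M$ successive subdivisions of ratio $K$. At each of them, Lemma \ref{pack} gives every subcube a preimage of the right size, at the cost of a factor $C$. The space left over is squeezed towards faces of lower dimension, at a cost $C_K$, and the same procedure continues along those faces. A point pays $C_K$ only when the dimension drops, which happens at most $d$ times. The total cost is $C_KC^M$, which is a small power of $K^M$.

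\begin{proof}
Let $K\ge4$ be a power of two, to be chosen at the end. Let $M$ be the largest integer with $(4K)^M\le N$, and assume that $N$ is so large that $M\ge10$. Put
\[
\delta_i=\ell K^{-i}\quad(0\le i\le M),\qquad P=NK^{-M},\qquad\tau=2^{-M-4}\delta_M .
\]
Then $4^M\le P\le4K\cdot4^M$, $\ 64\ell/N\le\tau$, and $i\tau\le\delta_M/16$ for $i\le M$.

A \emph{face of generation $i$} is a closed face, of any dimension, of the grid $\delta_i\Z^d$. The \emph{children} of a face $G$ of generation $i-1$ are the faces of generation $i$ contained in $G$. There are at most $(3K)^d$ of them. Those of the same dimension as $G$ are called \emph{principal}.

\medskip\noindent\emph{Weights.} Define $w>0$ by
\[
w(y)^d=\sum_r r^{-d}\nu(B(y,r+2\delta_M)),
\]
where $r$ runs over the powers of two in $[\ell/N,\ell]$. Then
\begin{equation}\label{wdom}
\Delta(y',r)\le2w(y)\qquad\text{if }|y'-y|\le2\delta_M\text{ and }\ell/N\le r\le\ell .
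\end{equation}
Since $\delta_M\le Pr$ for each term, Fubini's theorem gives, for every cube $Q$ of generation $0$ and every $x\in Q$,
\[
\int_{3Q}w^d\le CP^d(1+\log_2N)\,\nu(B(x,5\ell))\le C_KC^M\nu(B(x,5\ell)).
\]

Given $\sigma$, put $W(F)=w(\sigma(c_F))$ for every face $F$ of generation $M$, where $c_F$ is the center of $F$. For the earlier generations, define $W$ recursively by
\[
W(G)^d=K^{-\dim G}\sum_{F\text{ principal child}}W(F)^d+(3K)^{-d}\sum_{F\text{ other child}}W(F)^d .
\]
The coefficients add up to at most $2$. Hence, for each cube $Q$ of generation $0$, we have $W(Q)^d=\int w^d\circ\sigma\,dm_Q$, where the measure $m_Q$ on $Q$ does not depend on $\sigma$ and has mass at most $2^M$. We choose $\sigma$ by Lemma \ref{shift}, and get
\begin{equation}\label{top}
W(Q)\le C_KC^M\Delta(x,A\ell)\qquad(x\in Q).
\end{equation}
For every child $F$ of a face $G$,
\begin{equation}\label{child}
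W(F)\le3K\,W(G).
\end{equation}
If $k=\dim G\ge1$, put $t_F=K^{-1}\max(1,W(F)/W(G))$ for the principal children $F$. The average of $(W(F)/W(G))^d$ over these children is at most $1$. Since $k\le d$, Jensen's inequality gives $\sum t_F^k\le2$.

\medskip\noindent\emph{The rearranging maps.} Let $1\le i\le M$, and let $G$ be a face of generation $i-1$ and of positive dimension. Let $\vartheta^G_s$ be the diffeomorphisms of $G$ obtained by rescaling those of Lemma \ref{pack}, for the numbers $t_F$ above. Write the points near $G$ as $(u,v)$, with $u\in G$ and $v$ the normal displacement. The sets
\[
U_G=\{(u,v):\ \dist(u,\partial G)>\delta_i/8,\ |v|<\delta_i/8\}
\]
are pairwise disjoint, where $\partial G$ is the relative boundary. Indeed, at a point of $U_G$, the normal coordinates are exactly those at distance less than $\delta_i/8$ from $\delta_{i-1}\Z$. Define
\[
\theta_i(u,v)=\big(\vartheta^G_{s(v)}(u),v\big)\quad\text{on }U_G,
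\]
where $s(v)=1$ for $|v|\le\delta_i/16$, and $s$ decreases affinely in $|v|$ to $0$ at $|v|=\delta_i/8$. (If $\dim G=d$, then $s=1$.) Elsewhere let $\theta_i$ be the identity.

The map $\theta_i$ is a $C_K$-bi-Lipschitz change of space that preserves every face of generation $i-1$. Neither $\theta_i$ nor its inverse modifies a coordinate lying within $\delta_i/8$ of $\delta_{i-1}\Z$. Moreover, for every face $G$ of generation $i-1$,
\begin{equation}\label{product}
\theta_i(u,v)=\big(\theta_i|_G(u),v\big)\qquad\text{if }u\in G,\ |v|\le\delta_i/16 .
\end{equation}
This holds because replacing such a $v$ by $0$ changes neither the set $U_{G'}$ containing the point, if there is one, nor the value of $s$.

\medskip\noindent\emph{The squeezing maps.} Let $E_i\subset\R/\Z$ be the set of points within distance $i\tau$ of $\delta_i\Z$. Thus $E_0\subset E_1\subset\dots\subset E_M$. Let $\pi_i$ be the homeomorphism of $\R/\Z$ that fixes every point of $E_{i-1}\cup\delta_i\Z$, sends $t\pm\delta_i/4$ to $t\pm i\tau$ for all $t\in\delta_i\Z$, and is affine in between. On the central halves of the intervals of generation $i$ it has a common slope, which lies in $[1,2]$. On the other pieces outside $E_{i-1}$, which are mapped into $E_i$,
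\begin{equation}\label{slope}
2^{-M-4}K^{i-M}\le\pi_i'\le K^{i-M}.
\end{equation}
Let $T_i$ be $\theta_i$ followed by $\pi_i$ in each coordinate, and set
\[
\psi_0=T_M\circ\dots\circ T_1,\qquad\psi=\sigma\circ\psi_0 .
\]
The map $T_i$ preserves the faces of generation less than $i$. Neither $T_i$ nor its inverse modifies a coordinate that lies in $E_{i-1}$. In particular $\dis\psi_0\le\ell$, and so $\dis\psi\le2\ell$.

\medskip\noindent\emph{The preimage of a small cube.} Fix a dyadic cube $q=\prod_m I_m$ of side $64\ell/N$. The endpoints of the components of $E_i$ are multiples of $\tau$, so the interior of $I_m$ is either contained in $E_i$ or disjoint from it. We say that the coordinate $m$ is \emph{frozen at time $i$} in the first case, and \emph{free} in the second. At time $0$ all coordinates are free.

Let $Q_i$ be the cube of generation $i$ containing $q$. Let $F_i$ be the face of $Q_i$ obtained by replacing each frozen coordinate by the nearest point of $\delta_i\Z$. Then $F_0=Q_0$, and $F_i$ is a child of $F_{i-1}$. We call $i$ a \emph{drop} if $\dim F_i<\dim F_{i-1}$. There are at most $d$ drops.

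For $x$ in the preimage under $\psi_0$ of the interior of $q$, put $x_i=T_i\circ\dots\circ T_1(x)$. By the properties of the later maps $T_{i'}$, the point $x_i$ lies in $Q_i$. Its $m$-th coordinate lies in $I_m$ if $m$ is frozen at time $i$, and outside $E_i$ otherwise. Consequently, as $x$ varies, each coordinate of $\theta_i(x_{i-1})$ stays in one interval on which $\pi_i$ is affine. For a coordinate that is free at time $i$, this interval is the central half of a side of $Q_i$.

We construct numbers $\la_{i,m}>0$, with a common value $\la_i$ for the coordinates that are free at time $i$, such that the norm $\|z\|_i=\max_m|z_m|/\la_{i,m}$ satisfies
\begin{equation}\label{bilip}
C_K^{-e_i}|x-x'|\le\|x_i-x'_i\|_i\le C_K^{e_i}|x-x'| .
\end{equation}
Here $e_i$ is the number of drops up to time $i$. We start with $\la_{0,m}=1$. For a coordinate that is frozen at time $i-1$, we put $\la_{i,m}=\la_{i-1,m}$. By \eqref{product}, $\theta_i$ acts on the other coordinates through its restriction to $F_{i-1}$. Suppose that there are such coordinates, and put $\rho_i=\min(1,W(F_{i-1})/W(F_i))$.

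If $i$ is not a drop, then $\theta_i$ sends the free coordinates of $x_{i-1}$ into $\frac12F_i$. They therefore lie in the cube $B_{F_i}$ of Lemma \ref{pack}, whose side is between $\delta_i/(16\rho_i)$ and $\delta_{i-1}/2$. So $T_i$ acts on them by a fixed homothety, whose ratio lies in $[1/K,16\rho_i]$. We multiply $\la_{i-1}$ by this ratio to get $\la_i$. The middle term of \eqref{bilip} is then unchanged.

If $i$ is a drop, then $\theta_i$ acts in a $C_K$-bi-Lipschitz way on coordinates that all have the same weight $\la_{i-1}$. It changes the middle term of \eqref{bilip} by a factor at most $C_K$. For each of these coordinates, we let $\la_{i,m}$ be $\la_{i-1}$ times the slope of $\pi_i$. This gives \eqref{bilip}. For the coordinates that stay free, the slope lies in $[1,2]$, and $2\le6K\rho_i$ by \eqref{child}.

As long as there are free coordinates, we thus have
\[
K^{-i}\le\la_i\le16^i(6K)^d\min\big(1,W(F_0)/W(F_i)\big).
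\]
If the coordinate $m$ becomes frozen at time $i$, then $\la_{M,m}$ is $\la_{i-1}$ times a slope satisfying \eqref{slope}. By \eqref{child},
\[
K^{i-M}\le3^MK\min\big(1,W(F_{i-1})/W(F_M)\big).
\]
Hence, for every $m$,
\begin{equation}\label{lam}
2^{-M-4}K^{-M}\le\la_{M,m}\le C_KC^M\min\big(1,W(F_0)/W(F_M)\big).
\end{equation}
If $y\in\sigma(q)$, then $|y-\sigma(c_{F_M})|\le2\delta_M$. By \eqref{wdom}, \eqref{top} and \eqref{lam},
\begin{equation}\label{lam2}
\la_{M,m}\,\Delta(y,r)\le C_KC^M\Delta(x,A\ell)\qquad(x\in Q_0,\ y\in\sigma(q),\ \ell/N\le r\le\ell).
\end{equation}

\medskip\noindent\emph{Conclusion.} We have $C^M\le N^{\log C/\log K}$. We may therefore choose $K$, and then $N(\ep)$, so that the finitely many factors of the form $C_KC^M$ that occur below are at most $N^\ep$.

By \eqref{bilip} and continuity, the map $x\mapsto(\psi_0(x)_m/\la_{M,m})_m$ is a $C_K$-bi-Lipschitz map from $\psi_0^{-1}(q)$ onto a box $R$ with sides $64\ell/(N\la_{M,m})$. Let $\Theta$ be its inverse. The lower bound on the sides in (iii) follows from \eqref{lam2} with $r=\ell/N$, since $\Delta(x,A\ell)\le\nu(\T)^{1/d}/\ell$.

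On $\psi_0^{-1}(q)$, the map $\psi$ is Lipschitz with constant $C_K\max_m\la_{M,m}$. On $\sigma(q)$, its inverse is Lipschitz with constant $C_K(2K)^M\le C_K2^{-M}N$, and this is at most $N/2$ if $N(\ep)$ is large. As $q$ varies, these sets form finite closed covers of $\T$. So (i) follows from \eqref{lam}, and (ii) follows from \eqref{lam2} when $r\le\ell$. When $\ell\le r\le A\ell/2$, we have $\Delta(\psi(x),r)\le A\Delta(x,A\ell)$, and (ii) follows from the Lipschitz bound $C_KC^M$ for $\psi$.
\end{proof}

\subsection{Iteration and convergence}\label{iter}

From now on $p=d/H$, and constants may depend on $Z$ and $H$. In this subsection we use only the following facts:
\begin{equation}\label{G}
Z\in C^\alpha\text{ with }\alpha>0,\qquad\om_Q(Z)>0\text{ for all }Q,\qquad\sum_{Q\in\D_j}\om_Q(Z)^p\le C\,\Gamma_j,
\end{equation}
where $\Gamma_j\ge1$ and $\log\Gamma_j=o(j)$. They hold under the hypotheses of Theorem \ref{main}. Indeed, the last one is \eqref{C} with $J=0$. If $\om_Q(Z)$ vanished for some $Q$, then \eqref{C} with $J=j$ would propagate this from neighbor to neighbor, and $Z$ would be constant.

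Choose a power of two $\ell_0\le\min(1/8,1/N(1))$, as small as desired. For $b\ge1$, let $k_b$ be the largest integer $k\in[1,b]$ such that $N(k^{-2})\le1/\ell_{b-1}$, and put
\[
\ep_b=k_b^{-2},\qquad N_b=\ell_{b-1}^{-k_b},\qquad\ell_b=\ell_{b-1}/N_b=2^{-j_b},\qquad\Lambda_b=\prod_{c\le b}N_c^{\ep_c}.
\]
Then $k_b\to\infty$, $j_b=(k_b+1)j_{b-1}$ and $\log_2\Lambda_b=\sum_{c\le b}j_{c-1}/k_c$. Therefore, as $b\to\infty$,
\begin{equation}\label{scales}
\Lambda_b=\ell_{b-1}^{-o(1)}\qquad\text{and}\qquad\ell_{b-1}=\ell_b^{\,o(1)}.
\end{equation}

Let $\mathcal L_Q$ be the normalized Lebesgue measure on $Q$. Put $c_j=(j+1)^{-2}\Gamma_j^{-1}$ and
\[
\nu_b=\sum_{j\ge j_{b-1}}c_j\sum_{Q\in\D_j}\om_Q(Z)^p\,\mathcal L_Q .
\]
These measures have full support and bounded mass, and they decrease with $b$. Let $\psi_b$ and $\sigma_b$ be given by Proposition \ref{block} for $(\ep_b,N_b,\ell_{b-1},\nu_b)$, and let $\Delta_b$ be the corresponding function $\Delta$. For $0\le a<b$, set
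\[
\phi_{a,b}=\psi_b\circ\dots\circ\psi_{a+1},\qquad\phi_a=\lim_{b\to\infty}\phi_{a,b}.
\]
By (i), the limit is uniform and $\dis\phi_a\le4\ell_a$. Also $\phi_a=\phi_b\circ\phi_{a,b}$, and
\begin{equation}\label{inv}
\phi_{a,b}^{-1}\text{ is Lipschitz with constant }2^{a-b}\ell_a/\ell_b .
\end{equation}
If $\phi_a(x)=\phi_a(x')$, then $|\phi_{a,b}(x)-\phi_{a,b}(x')|\le8\ell_b$ for every $b$, and \eqref{inv} gives $x=x'$. As a uniform limit of surjections of a compact space, $\phi_a$ is onto. It is thus a change of space.

\begin{lemma}\label{holder}
For every $\ep>0$ there is $C_\ep$ such that, for all $a\ge0$ and $|x-x'|\le128\ell_a$,
\begin{equation}\label{hold}
|Z(\phi_a(x))-Z(\phi_a(x'))|^{1/H+\ep}\le C_\ep\,\frac{|x-x'|}{\ell_a}\,\nu_{a+1}\big(B(x,2A\ell_a)\big)^{1/d}.
\end{equation}
In particular, $g_0=Z\circ\phi_0$ belongs to $C^{H-}$.
\end{lemma}

\begin{proof}
Put $z=\phi_a(x)$, $z'=\phi_a(x')$, $r=|z-z'|$ and $\delta=|Z(z)-Z(z')|$. We may assume $\delta>0$. Since $r\le136\ell_a$, there is $b>a$ with $256\ell_b<r\le256\ell_{b-1}$.

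Apply (ii) to each $\psi_c$ with $a<c<b$ at radius $A\ell_c$, and to $\psi_b$ at radius $3r$. Since $\Delta_{c+1}\le\Delta_c$, the chain rule gives, for every $x''\in\T$,
\begin{equation}\label{chain}
\Lip\phi_{a,b}(x'')\,\Delta_b(\phi_{a,b}(x''),3r)\le\Lambda_b\,\Delta_{a+1}(x'',A\ell_a).
\end{equation}
The image under $\phi_{a,b}$ of the segment $[x,x']$ starts within $r/4$ of $z$ and ends within $r/4$ of $z'$. So it contains an arc of length at least $r/2$ lying in $B(z,r)$. For $y$ on this arc, $B(y,3r)\supset B(z,2r)$. Bounding the length of the arc by means of \eqref{chain}, we obtain
\[
\nu_b(B(z,2r))^{1/d}\le\Lambda_b\,\frac{|x-x'|}{\ell_a}\,\nu_{a+1}\big(B(x,2A\ell_a)\big)^{1/d}.
\]

Choose $j$ with $2^{-j}\le r/256<2^{1-j}$, so that $j\ge j_{b-1}$. The segment $[z,z']$ is covered by at most $C$ cubes of $\D_j$, all contained in $B(z,2r)$. One of them has oscillation at least $\delta/C$, whence $\nu_b(B(z,2r))\ge c_j(\delta/C)^p$. By \eqref{scales} and the growth of $\Gamma_j$, we have $\Lambda_bc_j^{-1/d}\le C_\ep r^{-\alpha\ep}$. As $\delta\le Cr^\alpha$, this is at most $C_\ep\delta^{-\ep}$, and \eqref{hold} follows.
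\end{proof}

\subsection{Tiles}

The field $g_0$ may be very flat on large regions. The next definition isolates the structure that allows us to correct this.

\begin{definition}\label{tile}
Let $0<\ep<1$ and let $g$ be a field. A compact set $D\subset\T$ is an \emph{$\ep$-tile} for $g$ if, with $\Omega=\om_D(g)$:
\begin{enumerate}
\item $\diam D\le\ep$ and $0<\Omega^\ep\le\ep$;
\item there is an $\Omega^{-\ep}$-bi-Lipschitz map $\Theta$ from a box $\prod_m[0,L_m]$ onto $D$, with $L_m\ge\Omega^{1/H+\ep}$ for all $m$;
\item the function $G(u)=g(\Theta(L_1u_1,\dots,L_du_d))$ on $[0,1]^d$ satisfies
\[
|G(u)-G(u')|^{1/H+\ep}\le\Omega^{1/H-\ep}|u-u'| .
\]
\end{enumerate}
We say that $g$ is \emph{tileable} if, for every $\ep$, the torus is a finite union of $\ep$-tiles for $g$ with disjoint interiors.
\end{definition}

Let $D$ be an $\ep'$-tile for $g$, and let $\chi$ be an $L$-bi-Lipschitz change of space. Then $\chi^{-1}(D)$ is an $\ep$-tile for $g\circ\chi$ as soon as $\max(2,L)\,\ep'\le\ep$. Hence tileability is preserved by bi-Lipschitz changes of space.

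\begin{lemma}\label{tileable}
Under the hypotheses of Theorem \ref{main}, the field $g_0$ is tileable.
\end{lemma}

\begin{proof}
Fix $\ep$. For $b$ large, consider the sets $D=\phi_{0,b}^{-1}(\sigma_b(q))$, where $q$ runs over the dyadic cubes of side $64\ell_b$. They cover $\T$ and have disjoint interiors. By \eqref{inv}, their diameters tend to $0$ as $b\to\infty$. All terms $o(1)$ below are uniform in $q$.

Let $y$ be the image under $\sigma_b$ of the center of $q$, and let $Q\in\D_{j_b}$ contain $y$. We have $B(y,16\ell_b)\subset\sigma_b(q)\subset B(y,64\ell_b)$, and $\dis\phi_b\le4\ell_b$. Therefore
\[
Q\subset\phi_b(\sigma_b(q))\subset B(y,68\ell_b).
\]
The oscillation $\Omega$ of $g_0$ on $D$ is that of $Z$ on $\phi_b(\sigma_b(q))$. Thus $\om_Q(Z)\le\Omega\le C\ell_b^\alpha$. In particular, any quantity $\ell_b^{-o(1)}$ is at most $\Omega^{-\ep}$ for $b$ large, and (1) holds.

Apply \eqref{C} with $J=j=j_b$ a bounded number of times. We find that every cube $Q'\in\D_{j_b}$ meeting $B(y,3A\ell_b)$ satisfies $\om_{Q'}(Z)\le\ell_b^{-o(1)}\om_Q(Z)$. In particular $\Omega\le\ell_b^{-o(1)}\om_Q(Z)$. By \eqref{C} and the choice of $c_j$, we also have $\nu_{b+1}(Q')\le2\om_{Q'}(Z)^p$. It follows that
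\begin{equation}\label{twosided}
\nu_{b+1}(B(y,3A\ell_b))\le\ell_b^{-o(1)}\Omega^p,\qquad
\nu_b(B(y,\ell_b))\ge c_{j_b}\om_Q(Z)^p\ge\ell_b^{\,o(1)}\Omega^p .
\end{equation}

Let $\Theta$ be the map of Proposition \ref{block}(iii) for $\psi_b$ and $q$, followed by $\phi_{0,b-1}^{-1}$. It sends a box onto $D$. By (i), \eqref{inv} and \eqref{scales}, it is $\ell_b^{-o(1)}$-bi-Lipschitz. By (iii), \eqref{scales} and \eqref{twosided}, the sides of the box are at least $\ell_b^{\,o(1)}\Omega^{1/H}$. This gives (2).

Finally, $G=Z\circ\phi_b\circ\sigma_b\circ S$, where $S$ is the natural map from $[0,1]^d$ to $q$. By \eqref{hold} with $a=b$ and \eqref{twosided},
\[
|G(u)-G(u')|^{1/H+\ep}\le C_\ep\,\ell_b^{-o(1)}\Omega^{1/H}|u-u'| .
\]
This gives (3) for $b$ large.
\end{proof}

\subsection{Creating oscillations at a prescribed rate}

\begin{lemma}\label{rough}
Let $h:\T\to(0,H]$ be continuous, and let $0<\kappa<\min h$. There is $\ep>0$ with the following property. Let $g$ be a field, and let $\mathcal T$ be a finite family of $\ep$-tiles for $g$ with disjoint interiors. Then there is a bi-Lipschitz change of space $\chi$, with $\dis\chi\le\kappa$, such that:
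\begin{enumerate}
\item[(a)] the field $U=g\circ\chi-g$ satisfies $|U|\le\kappa$ and
\[
|U(x)-U(x')|\le\kappa\,|x-x'|^{h(x)-\kappa}\qquad(x,x'\in\T);
\]
\item[(b)] for every $D\in\mathcal T$ there is $\rho_D\in(0,\kappa)$ such that
\[
\om_{B(x,\rho_D)}(g\circ\chi)\ge2\rho_D^{\,h(x)+\kappa}\qquad(x\in D).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ep_1<1$ such that $4\ep_1^{\kappa/3}\le\kappa$, and $|h(x)-h(x')|\le\kappa/3$ whenever $|x-x'|\le2\ep_1$. We take $\ep\le\kappa\ep_1/2$, small enough for the inequalities below. These requirements involve only $d$, $H$ and $\kappa$.

Let $D\in\mathcal T$, with the notation of Definition \ref{tile}, and let $h_D$ be a value of $h$ on $D$. Put
\[
r=\Omega^{1/h_D+\ep},\qquad n_m=\lfloor L_m/r\rfloor,\qquad\eta=\Omega^{3\ep}.
\]
Since $h_D\le H$, we have $n_m\ge1$. Choose $y^0,y^1$ with $|G(y^0)-G(y^1)|=\Omega$, and let $\chi_D$ be the map of Lemma \ref{fold}. On $D$, let $\chi$ be the conjugate of $\chi_D$ by the parametrization $u\mapsto\Theta(L_1u_1,\dots,L_du_d)$. It is the identity on $\partial D$. Outside the tiles, let $\chi$ be the identity. This defines a bi-Lipschitz change of space with $\dis\chi\le\ep$, and $|U|\le\ep$.

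Let $x,x'\in D$ have parameters $u,u'$, and put $\delta=|g(\chi(x))-g(\chi(x'))|\le\Omega$. We have $\max_m n_m|u_m-u'_m|\le r^{-1}\Omega^{-\ep}|x-x'|$. By (3) and \eqref{foldlip},
\[
\delta^{1/H+\ep}\le C\,\Omega^{1/H-1/h_D-(3d+3)\ep}\,|x-x'| .
\]
Multiply by the inequality $\delta^s\le\Omega^s$, where $s=1/h_D-1/H+(3d+4)\ep>0$. We get
\[
\delta^{1/h_D+(3d+5)\ep}\le C\Omega^\ep|x-x'|\le C\ep|x-x'|\le|x-x'| .
\]
Hence $\delta\le|x-x'|^{h_D-\kappa/3}$. The identity map also satisfies \eqref{foldlip}, so the same bound holds for $|g(x)-g(x')|$. Thus
\begin{equation}\label{ontile}
|U(x)-U(x')|\le2|x-x'|^{h_D-\kappa/3}\qquad(x,x'\in D).
\end{equation}

Now let $x,x'$ be arbitrary. The field $U$ vanishes outside the interiors of the tiles. If $|x-x'|\le\ep_1$, we apply \eqref{ontile} either directly, or between each of the two points and the place where the segment $[x,x']$ leaves its tile. This gives
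\[
|U(x)-U(x')|\le4|x-x'|^{h(x)-2\kappa/3}\le\kappa|x-x'|^{h(x)-\kappa}.
\]
If $|x-x'|>\ep_1$, then $|U(x)-U(x')|\le2\ep\le\kappa\ep_1\le\kappa|x-x'|^{h(x)-\kappa}$. This proves (a).

For (b), let $x\in D$, and let $u^0,u^1$ be the points given by Lemma \ref{fold} in a cell containing the parameter of $x$. Since $L_m/n_m\le2r$, the corresponding points of $D$ are within distance
\[
\rho_D=2r\Omega^{-\ep}=2\Omega^{1/h_D}
\]
of $x$. By (3),
\[
|G(\chi_D(u^e))-G(y^e)|^{1/H+\ep}\le11\,\Omega^{1/H+2\ep}\le11\ep\,\Omega^{1/H+\ep}\le(\Omega/4)^{1/H+\ep}.
\]
So the values of $g\circ\chi$ at these two points differ by at least $\Omega/2\ge\rho_D^{h_D}/4$. As $h_D\le h(x)+\kappa/3$ and $\rho_D\le2\ep$, this gives (b).
\end{proof}

\subsection{Construction of $g$ and $f$}\label{end}

If (2) holds in Theorem \ref{main}, then, since $h<1$, the function $h$ is the lower limit of the continuous functions
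\[
x\mapsto-\tfrac1j\log_2\big(\om_{B(x,2^{-j})}(g)+2^{-j}\big).
\]

Conversely, let $h=\liminf h_n$ with $h_n$ continuous. After truncation, we may assume $H/n\le h_n\le H$. Starting from $g_0$, we construct fields $g_n=g_0\circ\xi_n$, where $\xi_0$ is the identity and $\xi_n=\xi_{n-1}\circ\chi_n$ is bi-Lipschitz. Every $g_n$ is then tileable and belongs to $C^{H-}$.

At stage $n$, let $L$ be a bi-Lipschitz constant of $\xi_{n-1}$, and let $\rho_*$ be the smallest radius $\rho_D$ used so far (with $\rho_*=1$ if $n=1$). Choose
\[
0<\kappa_n<\min\big(\min h_n,\ 2^{-n}\ell_0/L,\ 2^{-n-3}\rho_*^2\big).
\]
Let $\chi_n$ be given by Lemma \ref{rough} for $h_n$, $\kappa_n$, $g_{n-1}$ and a family of tiles covering $\T$.

Both $\xi_n$ and $\xi_n^{-1}$ change by at most $2^{-n}\ell_0$ at stage $n$. So $\xi_n$ converges uniformly to a change of space $\xi$. We set
\[
g=g_0\circ\xi=\lim g_n,\qquad f=(\phi_0\circ\xi)^{-1}.
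\]
Then $Z=g\circ f$ and $\dis f\le5\ell_0$.

Let $x\in\T$ and $0<\beta<h(x)$. For some $n_0$ we have $h_n(x)-\kappa_n\ge\beta$ for all $n>n_0$. By (a),
\[
|g(x)-g(x')|\le|g_{n_0}(x)-g_{n_0}(x')|+\sum_{n>n_0}\kappa_n|x-x'|^\beta\le C|x-x'|^\beta ,
\]
where $C$ depends on $n_0$ and $\beta$. Hence $h_g(x)\ge h(x)$. If $h\equiv H'$ and we take $h_n\equiv H'$, this estimate is uniform in $x$, so $g\in C^{H'-}$.

On the other hand, at each stage $n$ the point $x$ belongs to a tile, with radius $\rho<\kappa_n$. The choice of the later $\kappa_{n'}$ gives $|g-g_n|\le\rho^2/2$. By (b),
\begin{equation}\label{lower}
\om_{B(x,\rho)}(g)\ge2\rho^{\,h_n(x)+\kappa_n}-\rho^2\ge\rho^{\,h_n(x)+\kappa_n}.
\end{equation}
Hence $h_g(x)\le\liminf h_n(x)=h(x)$. Theorem \ref{main} is proved. \qed

\section{Around Theorem \ref{main}}\label{around}

\subsection{Fields without a local condition}

Tiles that cover most of the torus can always be created by a small perturbation.

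\begin{lemma}\label{blow}
Let $g\in C^{H-}$ be non-constant on every ball, and let $0<\kappa<H$ and $0<\ep<1$. There is a bi-Lipschitz change of space $\zeta$, with $\dis\zeta\le\kappa$, such that $V=g\circ\zeta-g$ satisfies
\[
|V|\le\kappa,\qquad|V(x)-V(x')|\le\kappa|x-x'|^{H-\kappa},
\]
and such that $g\circ\zeta$ has finitely many disjoint $\ep$-tiles of total volume at least $1-\kappa$.
\end{lemma}

\begin{proof}
Choose $t\in(0,1/2)$ with $(1-t)^d\ge1-\kappa$, and put $\beta=(1/H+\ep)^{-1}<H$. Let $j$ be large, let $Q\in\D_j$, and put $D=(1-t)Q$. Take a very small dyadic cube in $D$. Among its dyadic subcubes, choose a cube $q$ that maximizes $\om_q(g)/(\diam q)^\beta$. The maximum exists because this ratio tends to $0$ with the size of the cube.

Put $\Omega=\om_q(g)>0$, and let $G$ be the composition of $g$ with the natural map from $[0,1]^d$ to $q$. Two points of $q$ lie in touching dyadic subcubes of side comparable to their distance. By maximality, $|G(u)-G(u')|\le C\Omega|u-u'|^\beta$.

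Let $\zeta$ map $D$ onto $q$ by a homothety. For $0\le s\le1$, let it map the boundary of $(1-st)Q$ by a homothety onto the boundary of the cube $\{(1-s)x+sx':x\in Q,\ x'\in q\}$. The latter cubes are strictly nested. We obtain a bi-Lipschitz homeomorphism of $Q$ that fixes $\partial Q$ and whose Lipschitz constant is at most $C/t$, whatever the size of $q$. Doing this in every $Q$ defines $\zeta$ on $\T$.

The cubes $D$ are $\ep$-tiles for $g\circ\zeta$, with $\Theta$ a translation, provided that $2^{-j}\le\ep$ and the numbers $\Omega$ are small enough. Finally, the norm of $V$ in $C^{H-\kappa/2}$ is bounded independently of $j$, while $\sup|V|\to0$ as $j\to\infty$. By interpolation, the norm of $V$ in $C^{H-\kappa}$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ae}]
Let $p=d/H$. If $p'>p$, then $\sum_{Q\in\D_j}\om_Q(Z)^{p'}\le1$ for large $j$, because $d/p'<H(Z)$. H\"older's inequality then gives
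\[
\sum_{Q\in\D_j}\om_Q(Z)^p\le2^{jd(1-p/p')}.
\]
So \eqref{G} holds with $\Gamma_j=1+\sum_{Q\in\D_j}\om_Q(Z)^p$, and Section \ref{iter} provides $g_0=Z\circ\phi_0\in C^{H-}$.

We repeat the construction of Section \ref{end} with one modification. At stage $n$, let $\ep$ be given by Lemma \ref{rough} for $h_n$ and $\kappa_n$; it does not depend on the field. Apply Lemma \ref{blow} to $g_{n-1}$, then Lemma \ref{rough} to $g_{n-1}\circ\zeta$ and its tiles, and put $\chi_n=\zeta\circ\chi$. The bounds on $\dis\chi_n$ and the constants in the bounds on $g_n-g_{n-1}$ are at most doubled. The convergence, the inequality $h_g\ge h$ and its uniform version follow as before. Inequality \eqref{lower} holds at stage $n$ outside a set of volume at most $\kappa_n\le2^{-n}$. By the Borel--Cantelli lemma, almost every $x$ satisfies it for all large $n$, and then $h_g(x)\le h(x)$.
\end{proof}

\begin{remark}
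When $h\equiv H$, the field $g$ of Theorem \ref{ae} is also monofractal in the sense of structure functions: for every $s>0$,
\[
\liminf_{j\to\infty}-\frac1j\log_2\sum_{Q\in\D_j}\om_Q(g)^s=sH-d .
\]
The inequality $\ge$ follows from $g\in C^{H-}$. If it were strict, then for some $\ep>0$ the series $\sum_j2^{j(sH+\ep)}\om_{B(x,2^{-j})}(g)^s$ would be integrable in $x$, and we would have $h_g>H$ almost everywhere.
\end{remark}

\subsection{Chirps are an obstruction}

Condition $\mathbf C(H)$ excludes oscillating singularities such as the chirps studied in \cite{JM}. Some restriction of this kind is unavoidable.

\begin{proposition}\label{chirp}
There is a real field $Z\in C^{1/4}$, not constant on any ball, such that $Z\circ\phi$ is not monofractal with an exponent in $(0,1)$ for any change of space $\phi$.
\end{proposition}

\begin{proof}
Let $\Psi(x)=|x|^{1/2}\sin(\pi/|x|)$ for $0<|x|\le1$, and $\Psi=0$ elsewhere. This function is in $C^{1/4}$, and it is locally Lipschitz away from $0$. Let $(x_k)_{k\ge1}$ be a dense sequence of distinct points. Choose $r_k\le1/4$ such that $B(x_k,2r_k)$ contains none of the earlier points, and put
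\[
Z(x)=\sum_k2^{-k}r_k\,\Psi\big((x-x_k)/r_k\big).
\]
Then $Z\in C^{1/4}$. Near $x_k$, the earlier terms are Lipschitz, and the sum of the later ones is at most $|x-x_k|$ in absolute value. Hence $|Z(x)-Z(x_k)|\le C|x-x_k|^{1/2}$, and on the sphere $S_n=\{|x-x_k|=r_k/(n+\frac12)\}$,
\[
Z(x)-Z(x_k)=(-1)^nc\,n^{-1/2}+O(1/n),
\]
with $c>0$ depending on $k$. In particular $Z$ is not constant on any ball.

Suppose that $g=Z\circ\phi$ is monofractal with exponent $H'\in(0,1)$. Choose $\beta<\min(H',1/2)$ with $\beta/(1-2\beta)>H'$. The closed sets
\begin{equation}\label{baire}
\{y:\ |g(y')-g(y)|\le L|y'-y|^\beta\text{ for all }y'\},\qquad L=1,2,\dots,
\end{equation}
cover $\T$. By Baire's theorem, $g$ is $\beta$-H\"older on some open ball, and this ball contains a point $y_k=\phi^{-1}(x_k)$.

Let $y\ne y_k$ be close to $y_k$, and let $n$ be the smallest integer such that $\phi(y)$ lies outside $S_n$. The image of the segment $[y_k,y]$ crosses every $S_m$ with $m\ge n$. Between its first visits to $S_{m+1}$ and to $S_m$, the field $g$ varies by at least $cm^{-1/2}$. Therefore
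\[
|y-y_k|\ge c'\sum_{m\ge n}m^{-1/(2\beta)}\ge c''n^{1-1/(2\beta)}.
\]
It follows that $|g(y)-g(y_k)|\le Cn^{-1/2}\le C'|y-y_k|^{\beta/(1-2\beta)}$. Thus $h_g(y_k)>H'$, a contradiction.
\end{proof}

\subsection{What remains open}

Condition $\mathbf C(H)$ is sufficient, but it is not invariant under changes of space, and we do not have an intrinsic necessary and sufficient condition. We also do not describe the exponent functions that exceed $H(Z)$ on a meager set. Finally, our lower bounds on the oscillations of $g$ hold along sparse sequences of scales. In the one-dimensional results of \cite{Seu,BJM}, the lower limit defining $h_g$ is a true limit. We do not know whether this can be achieved under $\mathbf C(H)$ when $d\ge2$.

\section{Applications}\label{self}

\subsection{Fields with a continuously varying exponent}

Let $h_0:\T\to(0,1)$ be continuous. Suppose that $\om_Q(Z)=2^{-j(h_0(x)+o(1))}$, uniformly in $Q\in\D_j$ and $x\in Q$. This covers uniformly irregular monofractal fields as well as multifractional ones. Such a field is H\"older continuous. Put $H=\min h_0$, and for $Q\in\D_J$ let $h_Q\ge H$ be the minimum of $h_0$ on $3Q$. The left side of \eqref{C}, divided by $\om_Q(Z)^{d/H}$, is at most
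\[
2^{(j-J)(d-dh_Q/H)+o(j)}\le2^{o(j)} .
\]
So $\mathbf C(H)$ holds, and $Z$ becomes monofractal with exponent $\min h_0$ after a change of space, however much $h_0$ varies.

\subsection{Self-similar fields}

We consider a $d$-dimensional case of the self-similar functions of \cite{Jaf97}, whose one-dimensional version is decomposed in \cite{Seu}. Let $b\ge4$ be a power of two. Divide $[0,1]^d$ into $b^d$ equal cubes, and attach to them numbers $\la_i\in(2/b,1)$. We assume that all the cubes touching the boundary receive the same number.

For a $b$-adic cube $Q$, let $\la_Q$ be the product of the numbers along its address, and let $S_Q$ be the natural map from $[0,1]^d$ to $Q$. Let $\varphi(x)$ be the distance from $x$ to the complement of $[0,1]^d$. Set
\begin{equation}\label{defself}
Z=\sum_Q\la_Q\,\varphi\circ S_Q^{-1},
\end{equation}
where the sum is over all $b$-adic cubes in $[0,1]^d$, including $[0,1]^d$ itself. This function vanishes on the boundary of the unit cube, so it defines a field on $\T$. Let $p$ be the solution of $\sum_i\la_i^p=1$. Since $\la_i>1/b$, we have $p>d$.

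\begin{theorem}\label{thself}
The field \eqref{defself} is H\"older continuous and satisfies $\mathbf C(H)$ with $H=H(Z)=d/p$. For every change of space $\phi$, one has $h_{Z\circ\phi}\le d/p$ on a residual set.

Consequently, a continuous function $h\ge0$ is the pointwise exponent of some $Z\circ\phi$ if and only if $h\le d/p$. In particular, $Z=g\circ f$ for some change of space $f$ and some monofractal field $g$ of exponent $H'>0$ if and only if $H'\le d/p$.
\end{theorem}

\begin{proof}
Let $\la_-$ and $\la_+$ be the smallest and largest of the $\la_i$, and put $t=(b\la_--1)^{-1}<1$. On a $b$-adic cube $Q$ of generation $n$, we have $Z=\la_QZ\circ S_Q^{-1}+R_Q$, where $R_Q$ is the sum of the $n$ coarser terms. The Lipschitz constant of $R_Q$ is at most
\[
\sum_{k=1}^n\la_Q\la_-^{-k}b^{n-k}\le t\,\la_Qb^n .
\]
The function $Z$ is bounded, vanishes on the boundary of the unit cube, and is at least $1/2$ at its center. Hence, with $c_Q$ the center of $Q$,
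\begin{equation}\label{peak}
\om_Q(Z)\le C\la_Q,\qquad Z(c_Q)-\max_{\partial Q}Z\ge\tfrac12(1-t)\la_Q .
\end{equation}
Thus $\om_Q(Z)$ is comparable to $\la_Q$, and $Z$ is H\"older continuous because $\la_Q\le\la_+^n$.

Consider two touching cubes of the same generation. After the first place where their addresses differ, both addresses use only cubes touching the boundary. So the ratio of their numbers $\la_Q$ is at most $\la_+/\la_-$. Moreover $\sum\la_{Q'}^p=\la_Q^p$, where the sum is over the subcubes of $Q$ of any fixed generation. Every dyadic cube contains, and is contained in, $b$-adic cubes of comparable size. It follows that \eqref{C} holds for $H=d/p$ with $(\Gamma_j)$ bounded. It also follows that $\sum_{Q\in\D_j}\om_Q(Z)^p$ is bounded above and below, which gives $H(Z)=d/p$.

Let $g=Z\circ\phi$ and $\beta>d/p$. We claim that the closed sets \eqref{baire} have empty interior. Otherwise, one of them contains $\phi^{-1}(Q_0)$ for some $b$-adic cube $Q_0$. For $s>0$ small, consider the maximal $b$-adic cubes $Q\subset Q_0$ with $\la_Q\le s$. They satisfy $\la_Q>s\la_-$ and $\sum\la_Q^p=\la_{Q_0}^p$, so there are at least $\la_{Q_0}^ps^{-p}$ of them. By \eqref{peak}, each $\phi^{-1}(Q)$ contains a ball of radius $cs^{1/\beta}$ centered at $\phi^{-1}(c_Q)$, with $c>0$ independent of $s$. These balls have disjoint interiors, so $s^{d/\beta-p}$ stays bounded as $s\to0$. This contradicts $\beta>d/p$.

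The set $\{h_g>d/p\}$ is covered by countably many of the sets \eqref{baire}, with $\beta>d/p$ rational, and is therefore meager. The last two statements follow from this and from Theorem \ref{main}.
\end{proof}

By \eqref{peak} and the comparability of neighbors, $h_Z(x)$ is the lower limit of $-\frac1n\log_b\la_{Q_n(x)}$, where $Q_n(x)$ is a cube of generation $n$ containing $x$. If the $\la_i$ are not all equal, $Z$ is therefore multifractal, and its exponents fill the interval $[-\log_b\la_+,-\log_b\la_-]$. The number $d/p$ lies in the interior of this interval. In that case, the change of space that makes $Z$ monofractal with exponent $d/p$ raises the exponent at some points and lowers it at others.

\end{document}
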